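\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Alb}{\mathrm{Alb}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\dbar}{\bar{\partial}}

\title[1-forms without zeros via classical Hodge theory]{Holomorphic 1-forms without zeros and torus actions via classical Hodge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

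\begin{document}
\begin{abstract}
We give a short proof of Pietig's structure theorem for compact K\"ahler manifolds with a good minimal model and holomorphic 1-forms without zeros. We also derive the K\"ahler version of the Popa--Schnell theorem from the $\partial\dbar$-lemma.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $X$ be a compact connected K\"ahler manifold carrying $g$ pointwise linearly independent holomorphic 1-forms. For projective $X$, Popa and Schnell \cite{PS14} used Hodge modules to prove that $\kappa(X)\leq\dim X-g$. Villadsen \cite{Vil22} replaced Hodge modules by Simpson's theorem on cohomology jump loci, and Pietig carried that proof over to the K\"ahler case.

\begin{theorem}[{\cite[Thm.~1.3]{Pie26}}]\label{intro_PS}
Let $X$ be a compact connected K\"ahler manifold.
\begin{enumerate}[label=(\roman*)]
\item Let $b\colon X\to Q$ be a morphism to an abelian variety such that $\K_X^d\otimes b^*\mathcal{L}^\vee$ has a non-zero section for some $d>0$ and some ample $\mathcal{L}$. Then $b^*\gamma$ has a zero for every $\gamma\in H^0(Q,\Omega^1_Q)$. The hypothesis holds whenever $b$ factors bimeromorphically through the Iitaka fibration.
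\item Suppose that $X$ has a good minimal model $M$ and $g$ pointwise linearly independent holomorphic 1-forms. Then the image in $\Alb(X)$ of a general fiber of the Iitaka fibration of $M$ is a translate of a subtorus of dimension at least $g$.
\end{enumerate}
\end{theorem}

If $X$ in (ii) is projective, then a finite \'etale cover of $X$ birationally splits off an abelian variety of dimension at least $g$. This is due to Hao \cite{Hao24} in Kodaira codimension one, and to Church \cite{Chu24} and Hao, Wang and Zhang \cite{HWZ24} in general. Pietig proved the following K\"ahler analogue.

\begin{theorem}[{\cite[Thm.~1.4]{Pie26}}]\label{intro_main}
Let $X$ be a compact connected K\"ahler manifold with a good minimal model $M$ and Iitaka fibration $f\colon M\to Y$. Assume that the image in $\Alb(X)$ of a general fiber of $f$ is a translate of a subtorus $A$ of dimension $g>0$. Then some finite \'etale cover of $X$ is bimeromorphic to a locally trivial bundle of tori of dimension at least $g$, with trivial monodromy, over a compact connected K\"ahler manifold.
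\end{theorem}

\begin{corollary}[{\cite[Cor.~1.5]{Pie26}}]\label{intro_cor}
The conclusion of Theorem~\ref{intro_main} holds for every compact connected K\"ahler manifold with a good minimal model and $g>0$ pointwise linearly independent holomorphic 1-forms.
\end{corollary}

We give new proofs of these three statements, including the precise forms \cite[Thm.~4.1, Cor.~4.2]{Pie26}; see Theorem~\ref{PS}, Theorem~\ref{main} and Corollary~\ref{main_cor}. The tools are classical Hodge theory, resolution of singularities, and the theorem of Fujiki and Lieberman on automorphism groups.

\begin{remark}
The proof gives slightly more. A torus isogenous to $A$ acts on a resolution of $M$ before any cover is taken. The fiber of the bundle is this torus, so its dimension is exactly $\dim A$. The \'etale cover is induced by an isogeny onto $\Alb(X)$.
\end{remark}

\subsection{Outline of the argument}
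The proofs in \cite{Chu24,HWZ24,Pie26} start from a decomposition theorem for the $K$-trivial fibers of $f$ and make it work in families. In the K\"ahler case, Pietig constructs a torus action over an open subset of $Y$, using the singular Beauville--Bogomolov decomposition, Saito's decomposition theorem and the global invariant cycle theorem. He extends the action by means of Pereira's theorems on foliations and the negativity lemma, and then takes the quotient.

We also take the quotient by a torus action, but we need none of these results. We write down the vector fields of the action directly. A pluricanonical form on $M$ has a root $\sigma$ on a resolved cyclic cover $Z$. Let $\omega$ be a K\"ahler form on $Z$, and let $\beta$ be a holomorphic 1-form on $\Alb(X)$. On a general fiber $Z_y$ of $Z\to Y$, the form $\sigma$ induces a holomorphic form $\sigma_y$ of top degree. By the hard Lefschetz theorem, the equations
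\[
[\omega\wedge u_y]=[\bar\beta\wedge\sigma_y],\qquad \iota_v\sigma_y=u_y
\]
determine a holomorphic form $u_y$ and a vector field $v$. Harmonic forms minimize the norm in their class, so $v$ satisfies an $L^2$-estimate with a constant independent of $y$. This estimate extends $v$ across all degenerate fibers of $f$. The maximum principle shows that $v=0$ only if $\beta$ vanishes on the fibers, and a dimension count gives the torus.

To prove Theorem~\ref{intro_PS}(i), suppose that $\alpha=b^*\gamma$ has no zeros, and consider the same kind of product $\bar\alpha\wedge\sigma$ on a cyclic cover. It is $\dbar$-exact because ample line bundles on $Q$ have no $H^1$. Repeated integration by parts then gives $\int\sigma\wedge\bar\sigma=0$, which is absurd.

Several ingredients have earlier sources. Obtaining vector fields from the hard Lefschetz theorem is classical for trivial canonical bundle; see \cite{DPS01} for a twisted version. For minimal K\"ahler varieties, the recent preprint \cite{AA26} obtains polyvector fields from canonical cyclic covers and Takegoshi's Lefschetz theorem for proper K\"ahler morphisms \cite{Tak95}. Here the estimate \eqref{estimate} lets us work with the ordinary theorem on compact fibers. Lemma~\ref{quotient} is a form of a standard construction going back to Calabi and Carrell; see \cite{AMN12}. In Section~\ref{sec_PS}, the isogeny, the cyclic cover and the comparison of Koszul complexes come from \cite{PS14}, which builds on work of Viehweg and Zuo. The iterated use of the $\partial\dbar$-lemma is that of Green and Lazarsfeld \cite{GL87}.

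\subsection{Conventions and notation}
K\"ahler spaces are understood as in \cite{Var89}. On a normal variety $M$, we write $M^{\sm}$ for the smooth locus and $\K_M^k$, $k\in\mathbb{Z}$, for the reflexive powers of the canonical sheaf. A \emph{good minimal model} of $X$ is a normal, $\mathbb{Q}$-factorial, terminal, compact K\"ahler variety $M$, bimeromorphic to $X$, such that $\K_M^m$ is invertible and globally generated for some $m>0$. For sufficiently divisible $m$, the sections of $\K_M^m$ define the Iitaka fibration $f\colon M\to Y\subset\mathbb{P}^N$, which has connected fibers. Terminal singularities are rational, so the Albanese map of $X$ induces a morphism $a\colon M\to\Alb(X)$; see \cite[Thm.~5.22]{KM98} and the proof of \cite[Lem.~8.1]{Kaw85}. The statements above refer to this morphism.

We often denote a 1-form and its pullbacks by the same letter. If a pluricanonical form is locally $s=h\,(dz)^{\otimes m}$ with $dz=dz_1\wedge\dots\wedge dz_n$, then $|s|^{2/m}$ denotes the measure $|h|^{2/m}\,i^{n^2}dz\wedge d\bar z$. Pointwise norms for a K\"ahler form $\omega$ are written $|\cdot|_\omega$.

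\subsection{AI disclosure}
This paper, including its proofs, was written by the AI system Claude.

\section{Preliminaries}
\subsection{Hodge theory}
Let $(F,\omega)$ be a compact K\"ahler manifold of pure dimension $r\geq1$. We use the following facts, for which see \cite[Ch.~6, 9, 10]{Voi02}.
\begin{enumerate}[label=(H\arabic*)]
\item\label{ddbar} A form of pure type on $F$ which is $\partial$-exact and $\dbar$-closed lies in the image of $\dbar\partial$.
\item\label{lefschetz} The map $H^0(F,\Omega_F^{r-1})\to H^1(F,\Omega_F^r)$, $u\mapsto[\omega\wedge u]$, is an isomorphism. The form $\omega\wedge u$ is harmonic, so it has the smallest $L^2$-norm in its Dolbeault class.
\item\label{families} If $p\colon Z\to S$ is a proper holomorphic submersion from a K\"ahler manifold, then $R^kp_*\Omega^l_{Z/S}$ is locally free, with fiber $H^k(Z_y,\Omega^l_{Z_y})$ at $y\in S$.
\end{enumerate}

\subsection{Resolutions and automorphisms}\label{sec_resolution}
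Every reduced compact complex space $S$ has a \emph{functorial resolution} $\tilde S\to S$. This morphism is projective, is an isomorphism over $S^{\sm}$, and its formation commutes with smooth morphisms. In particular, holomorphic actions of finite groups and of $\C$ lift to $\tilde S$ \cite[Thm.~3.45, Prop.~3.9.1]{Kol07}. A space which is finite or projective over a compact K\"ahler space is K\"ahler \cite[II.1.3]{Var89}.

If $S$ is normal, a holomorphic vector field on $S^{\sm}$ extends to a derivation of $\OO_S$. It integrates to an action of $\C$ on $S$ \cite{Kau65}, and therefore extends to a holomorphic vector field on $\tilde S$.

\begin{theorem}[{\cite[Sec.~5]{Fuj78}, \cite{Lie78}}]\label{FL}
Let $X$ be a compact connected K\"ahler manifold with $\kappa(X)\geq0$. Then $T=\Aut^\circ(X)$ is a compact complex torus with Lie algebra $H^0(X,\mathcal{T}_X)$. The homomorphism $j\colon T\to\Alb(X)$ defined by $\mathrm{alb}_X(tx)=\mathrm{alb}_X(x)+j(t)$ has finite kernel.
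\end{theorem}

\subsection{Torus fiber bundles}
Let $T=\C^g/\Lambda$ be a torus. Holomorphic principal $T$-bundles over a complex manifold $W$ are classified by $H^1(W,\OO_W^{\oplus g}/\Lambda)$. They are locally trivial and have trivial monodromy, since translations act trivially on the cohomology of $T$. As in \cite{Pie26}, we write $(W\times T)^\eta$ for the bundle with class $\eta$, and $c(\eta)\in H^2(W,\Lambda)$ for the image of $\eta$ under the connecting map. This map factors through the first cohomology of the sheaf of $C^\infty$ maps to $T$. Hence $c(\eta)=0$ if the principal bundle is differentiably trivial.

\begin{lemma}\label{quotient}
In the situation of Theorem~\ref{FL}, there is an isogeny $B\to\Alb(X)$ such that
\[
X\times_{\Alb(X)}B\cong(W\times T)^\eta,
\]
where $W$ is a compact connected K\"ahler manifold and $c(\eta)=0$.
\end{lemma}
\begin{proof}
Write $\Alb(X)=V/\Gamma$. As $j$ has finite kernel, we can write $T=U/\Lambda$ with $U\subset V$ and $\Lambda\subset\Gamma$. Choose a sublattice $\Gamma_1\subset\Gamma$ such that $\Lambda\oplus\Gamma_1$ has finite index in $\Gamma$, and set $B:=V/(\Lambda\oplus\Gamma_1)$. Then $T$ is a complex subtorus of $B$, and as real Lie groups
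\begin{equation}\label{splitting}
B=T\times(\mathbb{R}\Gamma_1/\Gamma_1).
\end{equation}
The finite \'etale cover $P:=X\times_{\Alb(X)}B$ of $X$ is connected, because $\pi_1(X)\to\Gamma$ is surjective. The diagonal action of $T$ on $P$ is free, because the action on $B$ is free. So $\pi\colon P\to W:=P/T$ is a holomorphic principal $T$-bundle over a compact connected complex manifold. By \eqref{splitting} there is an equivariant $C^\infty$ map $P\to B\to T$. It trivializes the bundle differentiably, so $c(\eta)=0$.

Let $\omega$ be a K\"ahler form on $P$ and $g=\dim T$. The fiber integral $\pi_*(\omega^{g+1})$ is a closed real $(1,1)$-form on $W$. On a tangent vector at $w\in W$, its Hermitian form takes the value $(g+1)\int_{\pi^{-1}(w)}|\xi|_\omega^2\,\omega^g$, where $\xi$ is the lift orthogonal to the fiber. It is therefore a K\"ahler form.
\end{proof}

\begin{remark}
If $\Alb(X)$ is projective, we can take for $\Gamma_1$ the lattice of an abelian subvariety complementary to $j(T)$. Then \eqref{splitting} is holomorphic and $P\cong W\times T$. Thus our proof also gives the birational splitting of \cite{Chu24,HWZ24}.
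\end{remark}

\section{The Popa--Schnell theorem in the K\"ahler case}\label{sec_PS}
\begin{theorem}\label{PS}
Let $b\colon X\to Q$ be a morphism from a compact connected K\"ahler manifold to an abelian variety. Assume that $H^0(X,\K_X^d\otimes b^*\mathcal{L}^\vee)\neq0$ for some $d>0$ and some ample line bundle $\mathcal{L}$. Then $b^*\gamma$ has a zero for every $\gamma\in H^0(Q,\Omega_Q^1)$.
\end{theorem}

Let $\varphi\colon Z\to X$ be a surjective morphism of compact connected K\"ahler manifolds of the same dimension $n$. Let $E^{p,q}$ be the space of $C^\infty$ forms of type $(0,q)$ on $Z$ with values in the holomorphic bundle $\varphi^*\Omega_X^p$. With the usual sign rule, $E^{\bullet,\bullet}$ is a graded commutative algebra with differential $\dbar$. The map $\varphi^*\Omega^1_X\to\Omega_Z^1$ induces an algebra homomorphism $J$ from $E^{\bullet,\bullet}$ to the differential forms on $Z$. It preserves the bidegree and commutes with $\dbar$.

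\begin{lemma}\label{not_exact}
Let $\alpha$ be a holomorphic 1-form without zeros on $X$. Let $\tau\in H^0(Z,\varphi^*\K_X)$ be non-zero, and set $\sigma:=J\tau$. Then $\bar\alpha\wedge\sigma$ is not $\dbar$-exact on $Z$.
\end{lemma}
\begin{proof}
Choose a $C^\infty$ vector field $\xi$ of type $(1,0)$ on $X$ with $\alpha(\xi)=1$. Contraction with $\xi$ acts on $\varphi^*\Omega_X^\bullet$ and shows that the complexes $(E^{\bullet,q},\alpha\wedge)$ are exact. In particular $\tau=\alpha\wedge e_0$ for some $e_0\in E^{n-1,0}$. Suppose that $e_k\in E^{n-1-k,k}$ is given and $\alpha\wedge e_k$ is $\dbar$-closed. Then $\alpha\wedge\dbar e_k=0$, so $\dbar e_k=\alpha\wedge e_{k+1}$ for some $e_{k+1}$, and $\alpha\wedge e_{k+1}$ is again $\dbar$-closed. The forms $u_k:=Je_k$ on $Z$ have type $(n-1-k,k)$ and satisfy
\begin{equation}\label{chain_u}
\alpha\wedge u_0=\sigma,\qquad \dbar u_k=\alpha\wedge u_{k+1}\quad(0\leq k<n),\qquad u_n=0.
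\end{equation}

Assume that $\bar\alpha\wedge\sigma$ is $\dbar$-exact. We construct forms $w_k$ of type $(k,n-k)$ on $Z$ with
\begin{equation}\label{chain_w}
w_0=\bar\sigma,\qquad \dbar w_{k+1}=\alpha\wedge w_k\quad(0\leq k<n).
\end{equation}
The form $\alpha\wedge w_0$ is $\partial$-exact by conjugation, and $\dbar$-closed because it has type $(1,n)$. Suppose that $\alpha\wedge w_k$ has these two properties. By \ref{ddbar} it equals $\dbar\partial\rho$ for some $\rho$, and we set $w_{k+1}:=\partial\rho$. Since $d\alpha=0$, we have
\[
\alpha\wedge w_{k+1}=-\partial(\alpha\wedge\rho),\qquad \dbar(\alpha\wedge w_{k+1})=-\alpha\wedge\alpha\wedge w_k=0,
\]
so the construction continues.

Put $I_k:=\int_Z\alpha\wedge u_k\wedge w_k$. For $k<n$, Stokes' theorem together with \eqref{chain_u} and \eqref{chain_w} gives
\[
I_k=\pm\int_Zu_k\wedge\dbar w_{k+1}=\pm\int_Z\dbar u_k\wedge w_{k+1}=\pm I_{k+1}.
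\]
Hence $\int_Z\sigma\wedge\bar\sigma=I_0=\pm I_n=0$, and so $\sigma=0$. This is impossible, because $\tau\neq0$ and $\varphi$ is generically \'etale.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{PS}]
Suppose that $\alpha:=b^*\gamma$ has no zeros. The pullback of $\mathcal{L}$ under multiplication by $2d$ is algebraically equivalent to $\mathcal{L}^{4d^2}$. Since $\mathrm{Pic}^0(Q)$ is divisible, this pullback has the form $\mathcal{N}^d$, where $\mathcal{N}$ is the square of an ample line bundle. Thus $\mathcal{N}$ is globally generated and $H^1(Q,\mathcal{N})=0$. Replace $X$ by a connected component of its base change under multiplication by $2d$, and $\gamma$ by its pullback. Then $\alpha$ still has no zeros, and there is a non-zero section $s$ of $\mathcal{B}^d$, where $\mathcal{B}:=\K_X\otimes b^*\mathcal{N}^\vee$.

The hypersurface $\{t^d=s\}$ in the total space of $\mathcal{B}$ is finite over $X$. Let $Z$ be a K\"ahler resolution of one of its irreducible components. Let $\varphi\colon Z\to X$ be the projection and $h:=b\circ\varphi$. The tautological section $t$ of $\varphi^*\mathcal{B}$ is non-zero. Choose $\ell\in H^0(Q,\mathcal{N})$ with $h^*\ell\neq0$, and set
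\[
\tau:=h^*\ell\cdot t\in H^0(Z,\varphi^*\K_X).
\]
Then $\sigma=J\tau=h^*\ell\cdot Jt$, where $Jt$ is a holomorphic $n$-form with values in $h^*\mathcal{N}^\vee$.

The $\mathcal{N}$-valued form $\ell\bar\gamma$ on $Q$ is $\dbar$-closed. As $H^1(Q,\mathcal{N})=0$, it equals $\dbar\chi$ for a $C^\infty$ section $\chi$ of $\mathcal{N}$. Therefore $\bar\alpha\wedge\sigma=\dbar(h^*\chi\cdot Jt)$, contrary to Lemma~\ref{not_exact}.
\end{proof}

\subsection{Consequences for the Iitaka fibration}
Assume $\kappa(X)\geq0$. Choose a smooth modification $\pi\colon X_1\to X$ and a model $f_1\colon X_1\to Y_1$ of the Iitaka fibration, where $Y_1$ is a projective resolution of the image of a suitable $m$-canonical map. The pullback $\mathcal{H}$ of $\OO(1)$ to $Y_1$ is big, and $f_1^*\mathcal{H}$ is a subsheaf of $\pi^*\K_X^m$.

\begin{lemma}\label{factors}
If a morphism $b\colon X\to Q$ to an abelian variety factors bimeromorphically through the Iitaka fibration, then it satisfies the hypothesis of Theorem~\ref{PS}.
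\end{lemma}
\begin{proof}
A meromorphic map from a manifold to a torus is holomorphic, so $b\circ\pi=b_1\circ f_1$ for a morphism $b_1\colon Y_1\to Q$. Let $\mathcal{L}$ be very ample on $Q$. By Kodaira's lemma \cite[Prop.~2.2.6]{Laz04}, $\mathcal{H}^k\otimes b_1^*\mathcal{L}^\vee$ has a non-zero section for some $k>0$. It gives a non-zero section of $\pi^*(\K_X^{mk}\otimes b^*\mathcal{L}^\vee)$, which descends to $X$.
\end{proof}

This completes the proof of Theorem~\ref{intro_PS}(i).

\begin{proposition}\label{bound}
Suppose that $X$ has $g$ pointwise linearly independent holomorphic 1-forms. If a general fiber of $f_1$ is mapped into a translate of a fixed subtorus $A\subset\Alb(X)$, then $\dim A\geq g$.
\end{proposition}
\begin{proof}
Consider $b\colon X\to Q:=\Alb(X)/A$. The map $b\circ\pi$ is constant on the general fibers of $f_1$. So the image of $X_1$ in $Y_1\times Q$ is the graph of a meromorphic, hence holomorphic, map $Y_1\to Q$. Since $b(X)$ generates $Q$, the torus $Q$ is a quotient of $\Alb(Y_1)$, and thus an abelian variety. By Lemma~\ref{factors} and Theorem~\ref{PS}, every element of $b^*H^0(Q,\Omega_Q^1)$ has a zero. This subspace of $H^0(X,\Omega_X^1)$ therefore meets the span of the $g$ given forms only in $0$. Its codimension is $\dim A$.
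\end{proof}

\section{Proof of the main theorem}
\begin{theorem}\label{main}
Let $X$ be a compact connected K\"ahler manifold with a good minimal model $M$ and Iitaka fibration $f\colon M\to Y$. Assume that the image in $\Alb(X)$ of a general fiber of $f$ is a translate of a subtorus $A$ of dimension $g>0$. Then a finite \'etale cover $X'$ of $X$ is bimeromorphic to $(W\times T)^\eta$. Here $W$ is a compact connected K\"ahler manifold, $T=\C^g/\Lambda$ is isogenous to $A$, and $\eta\in H^1(W,\OO_W^{\oplus g}/\Lambda)$ satisfies $c(\eta)=0$.
\end{theorem}

\begin{corollary}\label{main_cor}
Let $X$ be a compact connected K\"ahler manifold with a good minimal model and $g>0$ pointwise linearly independent holomorphic 1-forms. Then a finite \'etale cover of $X$ is bimeromorphic to $(W\times T)^\eta$, where $W$ is a compact connected K\"ahler manifold, $\dim T\geq g$, and $c(\eta)=0$.
\end{corollary}

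Throughout this section, $X$ is any compact connected K\"ahler manifold with a good minimal model $M$. Let $s_0,\dots,s_N$ be a basis of $H^0(M,\K_M^m)$ defining the Iitaka fibration $f\colon M\to Y\subset\mathbb{P}^N$. Set $n:=\dim M$, $r:=n-\dim Y$ and $F_y:=f^{-1}(y)$. Let $\nu\colon\tilde M\to M$ be the functorial resolution. Then $\tilde M$ is K\"ahler, with Albanese map $a\circ\nu\colon\tilde M\to\Alb(X)$. As $M$ is terminal, the $s_i$ extend to holomorphic pluricanonical forms on $\tilde M$. Theorem~\ref{FL} gives a torus $T:=\Aut^\circ(\tilde M)$ and a homomorphism $j\colon T\to\Alb(X)$ with finite kernel.

Both results will follow from the next proposition.

\begin{proposition}\label{key}
For general $y\in Y$, the image $a(F_y)$ is a translate of $j(T)$.
\end{proposition}

We have to produce enough vector fields on $\tilde M$. In the two constructions and two lemmas below, we assume $r\geq1$.

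\begin{construction}\label{cover}
Let
\[
\hat M:=\mathrm{Specan}\Bigl(\bigoplus_{k=0}^{m-1}\K_M^{-k}\Bigr)\longrightarrow M
\]
be the cyclic cover defined by $s_0$. Over $M^{\sm}$ it is the hypersurface $\{t^m=s_0\}$ in the total space of the canonical bundle. The group $G$ of $m$-th roots of unity acts on $\hat M$, which is an \'etale $G$-cover over $M^{\sm}\setminus\{s_0=0\}$. Since the summands are torsion free, $\hat M$ is reduced and each irreducible component dominates $M$.

Let $Z\to\hat M$ be the functorial resolution, with induced maps $\varphi\colon Z\to M$ and $p:=f\circ\varphi\colon Z\to Y$. Then $Z$ is a compact, possibly disconnected K\"ahler manifold with a $G$-action. Fix a $G$-invariant K\"ahler form $\omega$ on $Z$.

Pluricanonical forms pull back under the meromorphic map of manifolds $Z\dashrightarrow\tilde M$, so each $\varphi^*s_i$ is a holomorphic $m$-canonical form on $Z$. Over $M^{\sm}\setminus\{s_0=0\}$, the tautological section $t$ defines an $n$-form $\sigma$ with
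\[
\sigma^m=\varphi^*s_0,\qquad \zeta^*\sigma=\zeta\sigma\quad(\zeta\in G).
\]
By the first equation $\sigma$ is locally bounded on $Z$, so it extends holomorphically to $Z$.

As $M$ is normal, its singular locus has dimension at most $n-2$. We can therefore choose a dense Zariski open subset $Y^*\subset Y^{\sm}\setminus\{s_0=0\}$ over which $p$ is a submersion and $\dim(F_y\setminus M^{\sm})\leq r-2$. Set
\[
M^*:=M^{\sm}\cap f^{-1}(Y^*),\qquad Z^*:=\varphi^{-1}(M^*).
\]
Then $Z^*$ is dense in $Z$, the map $Z^*\to M^*$ is an \'etale $G$-cover, and $\sigma$ has no zeros on $Z^*$.

For $y\in Y^*$, let $Z_y$ and $\hat F_y$ be the reduced fibers of $Z$ and $\hat M$ over $y$. Both $F_y^*:=F_y\cap M^*$ and $Z_y^*:=Z_y\cap Z^*$ are manifolds of dimension $r$. Every irreducible component of $F_y$ or $\hat F_y$ has dimension at least $r$. Hence $F_y^*\subset F_y$ and $Z_y^*\hookrightarrow\hat F_y$ are dense open subsets, whose complements are analytic of codimension at least two.
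\end{construction}

\begin{construction}\label{field}
Let $\beta$ be a holomorphic 1-form on $\Alb(X)$. Choose a local generator $\theta$ of $\K_{Y^*}$. Write $\sigma=\sigma_{\mathrm{rel}}\wedge p^*\theta$, where $\sigma_{\mathrm{rel}}$ is a section of $\Omega^r_{Z/Y}$, and let $\sigma_y$ be the restriction of $\sigma_{\mathrm{rel}}$ to $Z_y$. By \ref{lefschetz} there is a unique holomorphic $(r-1)$-form $u_y$ on $Z_y$ with
\begin{equation}\label{def_u}
[\omega\wedge u_y]=[\bar\beta\wedge\sigma_y]\quad\text{in }H^1(Z_y,\Omega^r_{Z_y}).
\end{equation}
The $u_y$ are the restrictions of a holomorphic section $u$ of $\Omega^{r-1}_{Z/Y}$. Indeed, by \ref{lefschetz} and \ref{families}, cup product with $[\omega]\in H^1(Z,\Omega_Z^1)$ is an isomorphism of holomorphic vector bundles
\[
p_*\Omega^{r-1}_{Z/Y}\longrightarrow R^1p_*\Omega^r_{Z/Y}
\]
over $Y^*$. The product of $[\bar\beta]\in H^1(Z,\OO_Z)$ with $\sigma_{\mathrm{rel}}$ is a holomorphic section of the target, and $u$ is its preimage.

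On $Z^*$ the form $\sigma_{\mathrm{rel}}$ has no zeros. So there is a unique holomorphic vector field $v$, tangent to the fibers of $p$, with
\[
\iota_v\sigma_{\mathrm{rel}}=u.
\]
Changing $\theta$ multiplies $\sigma_y$ and $u_y$ by the same constant. Pulling back by $\zeta\in G$ does so too, because $\omega$ and $\beta$ are invariant. Hence $v$ is defined on all of $Z^*$ and is $G$-invariant. It descends to a holomorphic vector field $v_\beta$ on $M^*$, which depends antilinearly on $\beta$.
\end{construction}

\begin{lemma}\label{extends}
The vector field $v_\beta$ extends holomorphically to $M^{\sm}$, and hence to $\tilde M$.
\end{lemma}
\begin{proof}
On $Z_y$ we have $\omega\wedge\sigma_y=0$ for reasons of type. Contracting with $v$ gives $\omega\wedge u_y=-(\iota_v\omega)\wedge\sigma_y$ on $Z_y^*$. Moreover, $|\iota_v\omega|_\omega=|v|_\omega$, and every $(0,1)$-form $\lambda$ on the fiber satisfies
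\[
|\lambda\wedge\sigma_y|_\omega^2\,\frac{\omega^r}{r!}=|\lambda|_\omega^2\,|\sigma_y|^2.
\]
Put $C:=\max_Z|\beta|^2_\omega$. By \eqref{def_u} and the minimizing property in \ref{lefschetz}, we obtain for all $y\in Y^*$
\begin{equation}\label{estimate}
\int_{Z_y^*}|v|_\omega^2\,|\sigma_y|^2\leq\|\omega\wedge u_y\|^2_{L^2(Z_y)}\leq\|\bar\beta\wedge\sigma_y\|^2_{L^2(Z_y)}\leq C\int_{Z_y}|\sigma_y|^2.
\end{equation}
Each ratio $s_i/s_0$ is a holomorphic function on $Y^*$, and
\[
|\varphi^*s_i|^{2/m}=|\sigma_y|^2\cdot|(s_i/s_0)(y)|^{2/m}\,|\theta|^2.
\]
We integrate \eqref{estimate} over $Y^*$ against $|s_i/s_0|^{2/m}|\theta|^2$; the resulting measures on both sides do not depend on $\theta$. Fubini's theorem gives
\begin{equation}\label{global_estimate}
\int_{Z^*}|v|^2_\omega\,|\varphi^*s_i|^{2/m}\leq C\int_Z|\varphi^*s_i|^{2/m}<\infty\qquad(0\leq i\leq N).
\end{equation}

Let $x\in M^{\sm}$. Since $\K_M^m$ is globally generated, some $s_i$ has no zeros on the closure of a small coordinate ball $D\Subset M^{\sm}$ around $x$. On $D$, the measure $|s_i|^{2/m}$ is bounded below by a positive multiple of the Lebesgue measure. On the compact set $\varphi^{-1}(\overline D)$, the pullback of the Euclidean metric is bounded above by a multiple of $\omega$. So \eqref{global_estimate} shows that the coefficients of $v_\beta$ are square integrable on $D\cap M^*$. Square integrable holomorphic functions extend across proper analytic subsets. Hence $v_\beta$ extends to $D$, and thus to $M^{\sm}$. It extends to $\tilde M$ by Section~\ref{sec_resolution}.
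\end{proof}

\begin{lemma}\label{kernel}
If $v_\beta=0$, then $\beta$ restricts to zero on $F_y^*$ for all $y\in Y^*$.
\end{lemma}
\begin{proof}
As $Z^*$ is dense in $Z$, we have $u=0$. By \eqref{def_u}, $\bar\beta\wedge\sigma_y=\dbar\psi$ for a $C^\infty$ form $\psi$ of type $(r,0)$ on $Z_y$. The function $\chi:=\psi/\sigma_y$ on $Z_y^*$ then satisfies $\dbar\chi=\bar\beta$.

Let $S$ be the normalization of $\hat F_y$. It is compact, and it contains $Z_y^*$ as the complement of an analytic set of codimension at least two. Near any point of $S$, let $h$ be the pullback of a local primitive of $\beta$ under the morphism $S\to M\to\Alb(X)$. Then $\chi-\bar h$ is holomorphic where it is defined, so by normality it extends to a holomorphic function $e$ near that point. Thus $\chi$ extends continuously to $S$, and locally
\[
\operatorname{Re}\chi=\operatorname{Re}(e+h),\qquad\operatorname{Im}\chi=\operatorname{Im}(e-h).
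\]
By the maximum principle, $\chi$ is constant on each connected component of $S$. Hence $\bar\beta=\dbar\chi=0$ on $Z_y^*$, which is an \'etale cover of $F_y^*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Set $A:=j(T)$. The holomorphic representation of the compact connected group $T$ on $H^0(\tilde M,\K_{\tilde M}^m)$ is trivial, so $T$ preserves every fiber of $f\circ\nu$. Consequently $a(F_y)$ is a union of translates of $A$. It remains to show that $F_y\to\Alb(X)/A$ is constant for general $y$. If $r=0$, then $F_y$ is a point. So let $r\geq1$ and $y\in Y^*$.

By Lemma~\ref{extends}, we have an antilinear map
\[
\Phi\colon H^0(\Alb(X),\Omega^1_{\Alb(X)})\longrightarrow H^0(\tilde M,\mathcal{T}_{\tilde M})=\Lie(T),\qquad\beta\longmapsto v_\beta.
\]
Let $A^\perp$ be the subspace of forms that restrict to zero on $A$. We view $M^*$ as an open subset of $\tilde M$. Every $\xi\in\Lie(T)$ is tangent to $F_y^*$, and the function $\beta(\xi)$ on $\tilde M$ is the constant $\beta(dj(\xi))$. Lemma~\ref{kernel} therefore gives $\ker\Phi\subset A^\perp$. On the other hand,
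\[
\operatorname{codim}\ker\Phi\leq\dim T=\dim A=\operatorname{codim}A^\perp.
\]
Hence $\ker\Phi=A^\perp$. By Lemma~\ref{kernel} again, all holomorphic 1-forms on $\Alb(X)/A$ pull back to zero on $F_y^*$. So $F_y\to\Alb(X)/A$ is constant on each irreducible component of $F_y$. As $F_y$ is connected, the map is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{key}, the subtorus $A$ in the statement is $j(T)$. So $T$ is isogenous to $A$ and has dimension $g$. Lemma~\ref{quotient}, applied to $\tilde M$, gives an isogeny $B\to\Alb(X)$ with
\[
\tilde M\times_{\Alb(X)}B\cong(W\times T)^\eta,
\]
where $W$ is a compact connected K\"ahler manifold and $c(\eta)=0$. The manifolds $X$ and $\tilde M$ are bimeromorphic over $\Alb(X)$. Hence the finite \'etale cover $X':=X\times_{\Alb(X)}B$ of $X$ is bimeromorphic to $(W\times T)^\eta$. This also proves Theorem~\ref{intro_main}.
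\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro_PS}(ii) and Corollary~\ref{main_cor}]
By Proposition~\ref{key}, a general fiber of $f$ is mapped onto a translate of $j(T)$. Proposition~\ref{bound}, for a model $X_1$ dominating $M$, gives $\dim j(T)\geq g$. This is Theorem~\ref{intro_PS}(ii). Theorem~\ref{main} now yields Corollary~\ref{main_cor}, and with it Corollary~\ref{intro_cor}.
\end{proof}

\end{document}
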